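# THE TIME COST OF AN ACCURATE QUANTUM HEAT BATH

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the preparation of Gibbs states by repeated interactions with a bath that does not depend on the Hamiltonian of the system. The known schemes of this kind reach accuracy $\varepsilon$ at a cost of order $1/\varepsilon$ at best, whereas samplers that can control and reverse the evolution pay only a power of $\log(1/\varepsilon)$. We prove that this exponential gap is unavoidable. On a spin chain at any fixed temperature, no scheme that couples one site at a time, or all the sites weakly, has polylogarithmic cost. If the interactions have polylogarithmic duration, $1/\varepsilon$ of them are needed, up to logarithms. For baths of arbitrary strength and memory that must respect every Gibbs state, we show that the optimal time is $\beta/\varepsilon$, again up to logarithms.

## I. Introduction

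A basic task, in the theory of open quantum systems as well as in quantum computation, is to drive a system with Hamiltonian $H$ to its Gibbs state at inverse temperature $\beta$. One looks for a single procedure that works for many Hamiltonians, and one asks how its cost grows with the accuracy $\varepsilon$. Two families of procedures have been developed.

The first family is digital. One writes down a Lindblad generator having the Gibbs state as an exact fixed point, and simulates it. The generator of Davies ([Dav]) requires an infinite energy resolution, but those of Chen, Kastoryano and Gilyén ([CKG]) and of Ding, Li and Lin ([DLL]) do not. In [CKG], one unit of dissipative evolution costs a Hamiltonian evolution time $\beta$, up to factors polylogarithmic in $1/\varepsilon$ and in the other parameters. These algorithms run $H$ in both directions of time, under the control of auxiliary qubits.

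The second family imitates a real bath, and goes back to Terhal and DiVincenzo ([T-D]). The Hamiltonian $H$ is always on. The system meets a fresh probe, the probe is discarded, and the operation is repeated. Rigorous guarantees for non-commuting Hamiltonians are recent ([DZP], [HPP], [SSA], [OPP]; see also [L-A]), and their costs are polynomial in $1/\varepsilon$. The best one known to us is due to Ding, Li and Zhang ([DLZ]), who thermalize a chain of $n$ sites in total time $\tilde O(n/\varepsilon)$.

As far as we know, it has remained open whether better probes, pulses or couplings could bring the second family down to a polylogarithmic cost. The general lower bounds available are of order $\beta$ and do not grow as $\varepsilon\to0$ ([CKB], Proposition G.5, and [ARC]). It is well known that a thermal bath at finite coupling displaces the equilibrium state ([TMC]), and that weak coupling master equations have intrinsic limitations ([TDK]). But a designed probe need not be thermal, stationary or weakly coupled, and one could hope to cancel these effects. The aim of this article is to show that one cannot.

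Our starting point is the method of Attal and Joye ([A-J]). They treat repeated interactions with probes in a mixed state by passing to the G.N.S. representation. The state of the probe becomes a vacuum vector, the amplitudes for leaving the vacuum play the role of the noise, and the dissipation is quadratic in them. They use this to compute a continuous limit, and to thermalize a system with probes that are thermal copies of it. We use the same description, with no limit, to bound the dissipation produced by probes that know nothing about $H$.

The difficulty is that accuracy constrains the state only at the end of an interaction, and not during it. We get around this by including in the system one slow degree of freedom, which records the time average of the state of the others. The record is a linear function of the correlations of the noise, with no definite sign. It is, however, analytic in one frequency of the system, and at the imaginary frequency $-i\pi/\beta$ it becomes a sum of squares. A small error therefore forces a small noise, and hence a slow dissipation.

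The auxiliary tools are classical: von Neumann's measurement pointer, polynomial approximation as in quantum query lower bounds ([BBC]), and the two-constants theorem. Separations between algorithms with and without inverses are known for other tasks ([T-W]).

The article is organized as follows. Section II presents the model. In section III we define the noise of an interaction and show that it bounds the dissipation. In section IV we construct the test Hamiltonians. In section V we prove the lower bound for repeated interactions on a chain (Theorem 7 and Corollary 8). In section VI we treat baths with arbitrary memory (Theorem 9). In section VII we show that this last bound is attained, up to logarithms (Theorem 12).

## II. The model

### II.1 Rounds and their bias

The system has a Hamiltonian $H$ and a Gibbs state $\sigma_H=e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$. A *round* of length at most $\tau$ consists of the following data:

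– a duration $T\in[0,\tau]$;

– a *probe*, that is, a Hilbert space with a density matrix $\gamma$;

– a piecewise continuous family $V(t)$, $0\le t\le T$, of bounded self-adjoint operators on the system and the probe.

These data may be random, and $\mathbb E$ denotes the corresponding average. Their law may depend on $\beta$, on the desired accuracy, on the size of the system and on a bound for $H$, but not on $H$ itself. The free evolution of the probe is absorbed in $V$ by passing to the interaction picture.

Let $U_H(t)$ be the propagator of $H+V(t)$. The round acts on the system by the channel
$$
\Phi_H(\rho)=\mathbb E\ \mathrm{tr}_{\rm probe}\big[U_H(T)\,(\rho\otimes\gamma)\,U_H(T)^*\big],
$$
and $m$ repeated interactions act by $\Phi_H^m$. The *bias* of the round on a class $\mathcal C$ of Hamiltonians is
$$
\sup_{H\in\mathcal C}\ \|\Phi_H(\sigma_H)-\sigma_H\|_1 .
$$
The bias does not change if we add, before or after the round, a fixed *idle* period during which $V=0$.

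**Lemma 1.** – *If $\|\Phi_H^m(\rho)-\sigma_H\|_1\le\varepsilon$ for all states $\rho$ and all $H\in\mathcal C$, then the bias on $\mathcal C$ is at most $2\varepsilon$.*

**Proof**

Write $\Phi\sigma-\sigma=\Phi(\sigma-\Phi^m\sigma)+(\Phi^m(\Phi\sigma)-\sigma)$, and use that $\Phi$ contracts the trace norm. ∎

### II.2 Rounds on a chain

In sections III to V the system is a chain of $n\ge3$ sites, each made of $q$ qubits. We write $\rho_*$ for its maximally mixed state. Each site has its own probe: $\gamma=\bigotimes_j\gamma_j$ and $V=\sum_jV_j$, where $V_j$ acts on site $j$ and probe $j$. The random choices at different sites may be correlated.

We call the round *$\alpha$-admissible* if, for every value of the random data, one of the following holds:

– at most one $V_j$ is non-zero, with no restriction on its size;

– $\int_0^T\|V_j(t)\|\,dt\le\alpha$ for all $j$.

The first case describes schemes that couple an ancilla to a randomly chosen site. The second describes schemes that couple all the sites weakly and in parallel.

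For $J>0$, let $\mathcal C_J$ be the class of Hamiltonians of norm at most $J$ acting on three consecutive sites if $q=1$, and on two consecutive sites if $q\ge2$. Accuracy will be required on this class only.

In all the proofs we choose units such that $\beta=1$. In sections III to V we append an idle period of length 1 to the round. Thus $1\le T\le\tau$, and $V=0$ on $[T-1,T]$.

## III. The G.N.S. representation and the noise

We realize the G.N.S. representation of a density matrix on the Hilbert–Schmidt operators. Observables act by left multiplication, and the vacuum vector is the square root of the density matrix.

Fix a site $j$ and a tensor product $A$ of Pauli matrices on that site. Let $u_t$ be the propagator of $V_j(t)$ alone, and put $A(t)=u_t^*Au_t$. Let $\Omega$ be the vacuum of the state $2^{-q}I\otimes\gamma_j$. We define
$$
\xi_t=A(t)\Omega-A\Omega,\qquad d(t,s)=1-\langle\Omega,A(t)A(s)\Omega\rangle ,
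$$
and $\xi_t=0$ for $t<0$. The *noise* of the round is the family of numbers
$$
Q(j,A)=\mathbb E\int_0^T\|\xi_t\|^2\,dt .
$$

**Lemma 2.** – *We have*
$$
d(t,s)+d(s,t)=\|\xi_t-\xi_s\|^2,\qquad d(t,0)=\tfrac12\|\xi_t\|^2,\qquad |d(t,s)|\le\|\xi_t\|^2+\|\xi_s\|^2, \tag{1}
$$
*and*
$$
\int_0^T\|\xi_t\|^2dt\le\pi(1+\pi\tau)^2\int_0^T\!\!\int_{-\infty}^te^{-\pi(t-s)}\|\xi_t-\xi_s\|^2\,ds\,dt. \tag{2}
$$

**Proof**

The operator $A$ commutes with $2^{-q}I\otimes\gamma_j$, so $\langle A\Omega,\xi_t\rangle$ is real. Since $\|A\Omega+\xi_t\|=1$, it equals $-\frac12\|\xi_t\|^2$. Hence
$$
d(t,s)=\tfrac12\|\xi_t\|^2+\tfrac12\|\xi_s\|^2-\langle\xi_t,\xi_s\rangle,
$$
which gives (1).

Put $\zeta_t=\pi\int_{-\infty}^te^{-\pi(t-s)}(\xi_t-\xi_s)\,ds$. The function $\xi_t-\zeta_t$ vanishes at $0$ and has derivative $\pi\zeta_t$. Thus $\xi_t=\zeta_t+\pi\int_0^t\zeta_s\,ds$, and
$$
\|\xi\|_{L^2(0,T)}\le(1+\pi\tau)\|\zeta\|_{L^2(0,T)}.
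$$
Jensen's inequality, applied to $\|\zeta_t\|^2$, gives (2). ∎

We now show that, for every Hamiltonian, the displacement of $\rho_*$ is quadratic in the vectors $\xi_t$.

**Proposition 3.** – *Let $Q=\max_{j,A}Q(j,A)$. For every Hamiltonian $H$ on the chain,*
$$
\|\Phi_H(\rho_*)-\rho_*\|_1\le2^{q+1}n^2(1+2\|H\|)^2\,\tau\,Q .
$$
*If $Q=0$, then $\Phi_H(\rho)=\mathbb E\,e^{-iTH}\rho\,e^{iTH}$.*

**Proof**

Let $\Omega_j$ be the vacuum of $\gamma_j$, and consider the isometry $K^j_t\psi=u_t(\psi\otimes\Omega_j)$. Its average $4^{-q}\sum_AAK^j_tA$ over all Pauli products has the form $I\otimes e^j_t$, where $e^j_t$ is a vector of norm at most 1. The remainder $R_t^j=K^j_t-I\otimes e^j_t$ satisfies
$$
\|R^j_t\|^2\le4^{-q}\sum_A\|AK^j_t-K^j_tA\|_{HS}^2=2^{-q}\sum_A\|\xi_t\|^2,
$$
where $\xi_t$ depends on $A$. Thus $K_t=\bigotimes_jK^j_t$ can be written $I\otimes e_t+R_t$, with $\|R_t\|\le\sum_j\|R^j_t\|$ and
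$$
\mathbb E\int_0^T\|R_t\|^2dt\le2^qn^2Q. \tag{3}
$$

Let $W_t\psi=U_H(t)(\psi\otimes\bigotimes_j\Omega_j)$. We have
$$
\Big(i\frac d{dt}-H-V(t)\Big)K_te^{-itH}=(R_tH-HR_t)\,e^{-itH},
$$
so that $\|W_T-K_Te^{-iTH}\|\le2\|H\|\int_0^T\|R_t\|dt$. As $R_t$ is constant on $[T-1,T]$, we get
$$
e^{iTH}W_T=I\otimes e_T+S,\qquad\|S\|\le(1+2\|H\|)\int_0^T\|R_t\|\,dt .
$$
This proves the last assertion.

Let $M_k$ and $S_k$ be the components of $e^{iTH}W_T$ and of $S$ in an orthonormal basis of the G.N.S. space of the probes. They differ by scalars, and $\sum_kM_k^*M_k=I$. Hence
$$
\sum_kM_kM_k^*-I=\sum_k[M_k,M_k^*]=\sum_k[S_k,S_k^*].
$$
The normalized trace norm of this operator is at most $2\|S\|^2$. We conclude by averaging, using the Cauchy–Schwarz inequality and (3). ∎

## IV. The test Hamiltonians

In this section and the next, $C$ and $c$ denote positive constants depending only on $J$ and $q$. We fix $j$ and $A\ne I$, and write $Q=Q(j,A)$. We put
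$$
J_0=\min(J/4,1),\qquad\nu=J_0/\tau .
$$

Choose two qubits next to site $j$. If $q\ge2$, they lie in one adjacent site. If $q=1$, they form three consecutive sites together with $j$. Let $a$ and $b$ be their lowering operators $|0\rangle\langle1|$. The test Hamiltonians are
$$
H_A=\omega\,a^*a+\nu\,b^*b+\lambda\,A\,(a+a^*)+\mu\,A\,G\,(b+b^*), \tag{4}
$$
where $G$ is $a+a^*$ or $i(a-a^*)$. We write $H_I$ for the same expression with $A$ replaced by $I$. Both belong to $\mathcal C_J$ when $\omega,\lambda,\mu\in[-J_0,J_0]$.

The qubit $a$ responds to the motion of $A$ at the frequency $\omega$. The slow qubit $b$ accumulates this response with the weight
$$
w(t)=2(1-e^{-\nu})\cos\nu(T-t),\qquad \nu/2\le w(t)\le2\nu .
$$
The result will be expressed by the entire function
$$
g(z)=\mathbb E\int_0^Tw(t)\left[\int_0^te^{-iz(t-s)}\big(d(t,s)-e^{-z}d(s,t)\big)ds+d(t,0)\,e^{-izt}\,\frac{1-e^{-z}}{iz}\right]dt. \tag{5}
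$$

We need a standard way to pass from a function to its derivatives.

**Lemma 4.** – *Let $0<\varepsilon\le1/2$. Let $f$ be entire, with $|f|\le M$ on $\{|z|\le2\nu\}$ and $|f|\le M\varepsilon$ on $[-\nu,\nu]$. Then $|f''(0)|\le CM\nu^{-2}\varepsilon\log^2(1/\varepsilon)$.*

**Proof**

Let $p$ be the Taylor polynomial of $f$ of degree $N=2+\lceil\log_2(1/\varepsilon)\rceil$. By Cauchy's estimates, $|f-p|\le M\varepsilon$ on $[-\nu,\nu]$. The trigonometric polynomial $p(\nu\sin x)$ has degree at most $N$ and is bounded by $2M\varepsilon$. Bernstein's inequality bounds its second derivative at $0$, which is $\nu^2f''(0)$, by $2M\varepsilon N^2$. ∎

**Proposition 5.** – *If the round is $\alpha$-admissible and has bias at most $\varepsilon\le1/2$ on $\mathcal C_J$, then for all $\omega\in[-J_0,J_0]$*
$$
|g(\omega)|\le C\big(\tau^2\varepsilon\log^2(1/\varepsilon)+\alpha\tau Q\big).
$$

**Proof**

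Put $O=i(b-b^*)$ and
$$
f(\lambda,\mu)=2^{2-nq}\,\mathrm{tr}\Big[O\big(\Phi_{H_A}(e^{-H_A})-\Phi_{H_I}(e^{-H_I})\big)\Big].
$$
The prefactor normalizes the trace on all the qubits except $a$ and $b$.

We first bound the mixed derivative of $f$. The eigenvalues of $A$ are $\pm1$, and the sign in (4) is removed by the unitary change $a\to-a$. Hence $\mathrm{tr}(Oe^{-H_A})=\mathrm{tr}(Oe^{-H_I})$. The hypothesis on the bias then gives $|f|\le C\varepsilon$ for $\lambda,\mu\in[-\nu,\nu]$.

The Dyson series extends $f$ to an entire function. Since $\nu\tau\le1$, it is bounded by $C$ for complex $|\lambda|,|\mu|\le2\nu$. Applying Lemma 4 to $f(z,z)-f(z,-z)$ we get
$$
|\partial_\lambda\partial_\mu f(0,0)|\le C\tau^2\varepsilon\log^2(1/\varepsilon). \tag{6}
$$

We next remove the probes that act on $a$ and $b$. Fix the random data. At $\lambda=\mu=0$, site $j$ and its probe evolve independently of the rest. The mixed derivative is a sum of a fixed number of terms, in which each of the two perturbations is inserted in the propagator, in its adjoint, or in $e^{-H}$. Each integrand is the product of two factors.

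– The factor belonging to site $j$ is $\langle\Omega,A(t)A(s)\Omega\rangle$, where an insertion in $e^{-H}$ counts as time $0$. After subtracting the term of $H_I$ it becomes $-d(t,s)$. In particular, the terms with both insertions in $e^{-H}$ cancel.

– The other factor is a bounded linear functional of a product of at most three Heisenberg operators of the qubits $a$ and $b$.

Now set to zero the couplings of the sites that contain $a$ and $b$. If at most one site was coupled, nothing changes: either these couplings were already zero, or $d=0$. Otherwise the second factor changes by at most $C\alpha$. By (1), the averaged derivative changes by at most $C\alpha\tau Q$.

It remains to compute the derivative when $a$ and $b$ have no probe. At $\mu=0$ the qubit $b$ evolves independently of the rest. The term of $\partial_\mu$ that falls on $e^{-H}$ is a multiple of $\mathrm{tr}\big(AG\,e^{-\omega a^*a-\lambda A(a+a^*)}\big)$. It is the same for $H_A$ and $H_I$, by the change $a\to-a$. The other terms give
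$$
\int_0^T\langle(AG)(t)\rangle_\lambda\ \ i\,\mathrm{tr}\Big(e^{-\nu b^*b}\big[(b+b^*)(t),O(T)\big]\Big)dt=\int_0^T\langle(AG)(t)\rangle_\lambda\,w(t)\,dt .
$$
Here we used $b(t)=e^{-i\nu t}b$. The bracket $\langle\cdot\rangle_\lambda$ is taken with the initial weight $e^{-\omega a^*a-\lambda A(a+a^*)}$ and the evolution at the same $\lambda$.

This expression is linear in $G$. Combining the two choices of $G$, we may replace $G$ by $a$. At $\lambda=0$, with $X=a+a^*$, we have
$$
\mathrm{tr}\big(e^{-\omega a^*a}a(t)X(s)\big)=e^{-i\omega(t-s)},\qquad
\mathrm{tr}\big(e^{-\omega a^*a}X(s)a(t)\big)=e^{-\omega}e^{-i\omega(t-s)} ,
$$
and the $\lambda$-derivative of the initial weight is $-\frac{1-e^{-\omega}}\omega AX$. Therefore $\partial_\lambda\langle(Aa)(t)\rangle_\lambda$ at $\lambda=0$ equals
$$
i\int_0^te^{-i\omega(t-s)}\Big(e^{-\omega}\big(1-d(s,t)\big)-\big(1-d(t,s)\big)\Big)ds-\big(1-d(t,0)\big)e^{-i\omega t}\,\frac{1-e^{-\omega}}\omega .
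$$
For $H_I$ the same formula holds with $d=0$. The difference, integrated against $w$ and averaged, is $ig(\omega)$. Together with (6), this proves the proposition. ∎

## V. The lower bound for repeated interactions

The two-constants theorem ([Ran], section 4.3) says the following. Let $g$ be holomorphic near a closed rectangle, with $|g|\le M$ on the rectangle and $|g|\le M'$ on one side. Then at an interior point $z$ we have $|g(z)|\le M'^{\,\theta}M^{1-\theta}$, where $\theta\in(0,1)$ is the harmonic measure of that side seen from $z$.

We use the rectangle
$$
\mathcal R=\{|\mathrm{Re}\,z|\le J_0,\ -2\pi\le\mathrm{Im}\,z\le0\},
$$
its upper side, and the point $z=-i\pi$. The corresponding $\theta$ depends only on $J$.

**Proposition 6.** – *Under the hypotheses of Proposition 5, if $\alpha\le c\,\tau^{-1-3/\theta}$, then*
$$
Q(j,A)\le C\,\tau^{2+3/\theta}\,\varepsilon\log^2(1/\varepsilon).
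$$

**Proof**

In (5) the times $t-s$ and $t$ are non-negative, because the evolution runs forward. The exponentials containing them are thus bounded by 1 in the lower half-plane. By (1) and $w\le2\nu$, we get $|g|\le C\nu\tau Q\le CQ$ on $\mathcal R$.

At $z=-i\pi$ we have $e^{-z}=-1$ and $iz=\pi$. By (1) and (2),
$$
g(-i\pi)=\mathbb E\int_0^Tw(t)\int_{-\infty}^te^{-\pi(t-s)}\|\xi_t-\xi_s\|^2\,ds\,dt\ \ge\ c\,\tau^{-3}Q .
$$
The two-constants theorem and Proposition 5 give
$$
\tau^{-3}Q\le C\big(\tau^2\varepsilon\log^2(1/\varepsilon)+\alpha\tau Q\big)^\theta Q^{1-\theta}.
$$
Hence $Q\le C\tau^{3/\theta}\big(\tau^2\varepsilon\log^2(1/\varepsilon)+\alpha\tau Q\big)$. The condition on $\alpha$ allows us to absorb the last term. ∎

We can now state the first main result. We restore $\beta$, and $\tau$ again denotes the length without the idle period.

**Theorem 7.** – *For all $q$ and $\beta J>0$ there exist constants $C,c>0$ and $k\ge1$, depending only on $q$ and $\beta J$, with the following property. Consider an $\alpha$-admissible round of length at most $\tau$, with $\alpha\le c(1+\tau/\beta)^{-k}$. Suppose that its bias on $\mathcal C_J$ is at most $\varepsilon\in(0,1/2]$. Then, for every Hamiltonian $H$ on the chain and every $m$,*
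$$
\|\Phi_H^m(\rho_*)-\rho_*\|_1\le C\,m\,n^2(1+\beta\|H\|)^2\,(1+\tau/\beta)^k\,\varepsilon\log^2(1/\varepsilon).
$$
*If the bias is zero, then $\Phi_H$ is an average of free evolutions.*

**Proof**

For $m=1$, combine Propositions 3 and 6, with $k=3+3/\theta$. The idle period does not change the left-hand side. For general $m$, use $\|\Phi^m\rho_*-\rho_*\|_1\le m\|\Phi\rho_*-\rho_*\|_1$. If the bias is zero, then all the $Q(j,A)$ vanish. ∎

**Corollary 8.** – *Consider an $\alpha$-admissible round of length at most $\tau$, with $\alpha$ as in Theorem 7, and let $\varepsilon\le\frac14\tanh\beta J$. Suppose that $m$ repeated interactions prepare $\sigma_H$ within $\varepsilon$ in trace norm, from every initial state and for every $H\in\mathcal C_J$. Then*
$$
m\,(1+\tau/\beta)^k\ \ge\ \frac{c'}{\varepsilon\log^2(1/\varepsilon)},
$$
*where $c'>0$ depends only on $q$ and $\beta J$.*

**Proof**

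By Lemma 1 the bias is at most $2\varepsilon$. Take for $H$ the operator $J\,\mathrm{diag}(1,-1)$ on one qubit. The site containing this qubit evolves autonomously, so Proposition 3 applies to its reduced state with $n$ replaced by 1. Starting from $\rho_*$, this reduced state has to move by at least $\tanh\beta J-\varepsilon$. We conclude by Proposition 6, as above. ∎

In particular, $m$ and $\tau/\beta$ cannot both be polylogarithmic in $1/\varepsilon$. If $\tau/\beta$ is polylogarithmic, then $m$ is at least $1/\varepsilon$ up to logarithms. This is the dependence on $\varepsilon$ of the upper bound in [DLZ]. The conclusion holds at arbitrarily high fixed temperature, and for Hamiltonians acting on at most three sites, so it is not caused by slow mixing.

## VI. Baths with arbitrary memory

When $\tau$ is large, Corollary 8 gives only a small power of $1/\varepsilon$. We now obtain the sharp power with no assumption on the length, the strength or the structure of the round. A whole algorithm, with all its probes and its memory, may then be regarded as a single round. In exchange, we ask that all Gibbs states be respected, as they are by the samplers of [Dav] and [CKG].

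### VI.1 Statement

The state space is now $\mathbb C^2\otimes\mathcal K$, and $V(t)$ acts on the probe and on the first qubit, called the *port*. The *universal bias* of the round is its bias on the class of all $H$ with $\mathrm{tr}\,e^{-\beta H}<\infty$, for all separable $\mathcal K$. The lower bound below also applies to a bath coupled to several qubits: give the additional qubits a zero Hamiltonian and count them as part of the probe.

We need to say what it means for a round to do something. Let $P=|1\rangle\langle1|$ and $A=|0\rangle\langle1|+|1\rangle\langle0|$ on the port. Suppose that $H$ commutes with $P$ and that $\mathrm{tr}(\sigma_HP)=1/2$. Let $\sigma_0=2(I-P)\sigma_H$ be the Gibbs state conditioned on $P=0$. In a common eigenbasis $(f_i)$ of $H$ and $P$, with energies $E_i$, the energy needed to flip the port has the distribution
$$
\varpi=\sum_{i,l}\langle f_i,\sigma_0f_i\rangle\,|\langle f_l,Af_i\rangle|^2\,\delta_{E_l-E_i}.
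$$
We call such an $H$ *soft* if $\varpi([-2/\beta,2/\beta])\ge1/8$.

For a soft Hamiltonian, the Davies generator with coupling $A$ and Metropolis rates has an initial flip rate bounded below by an absolute constant. The *flip probability* of a round is $\mathrm{tr}\big(P\,\Phi_H(\sigma_0)\big)$.

**Theorem 9.** – *There is an absolute constant $C$ with the following property. For all $\tau$ and all $\varepsilon\in(0,1/3]$ there exists a soft Hamiltonian for which every round of length at most $\tau$ and of universal bias at most $\varepsilon$ has flip probability at most*
$$
C\,(1+\tau/\beta)\,\varepsilon\,\log^C(1/\varepsilon).
$$

The proof occupies the rest of this section. We may assume that $\varepsilon$ is small and that $1\le\tau\le1/\varepsilon$. Put $L=\log(1/\varepsilon)$, and write $x\lesssim y$ for $x\le CL^Cy$ with $C$ absolute. Let $N$ be the smallest even integer larger than $(32L)^2$.

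We add an idle period of length $6N+1$ before the round and one of length 1 after it. This changes neither the bias nor the flip probability. We keep the name $\tau$ for the new length, which is $\lesssim$ the old one and at most $2/\varepsilon$.

### VI.2 The Hamiltonian

The space $\mathcal K$ carries a second qubit, a slow oscillator, and a finite family of further oscillators. On the port and the second qubit, define a projector $\Pi$ by
$$
I-\Pi=|0\rangle\langle0|\otimes|0\rangle\langle0|+|1\rangle\langle1|\otimes|+\rangle\langle+|,\qquad|+\rangle=(|0\rangle+|1\rangle)/\sqrt2 .
$$
It commutes with $P$. The slow oscillator has quadratures $X,Y$ with $[X,Y]=i\nu$, where now $\nu=1/\tau$.

Put $\Theta=8\tau$. The other oscillators have annihilation operators $c_k$ and frequencies $\nu_k=2\pi k/\Theta$, for $1\le k\le\Theta/2\pi$. Put
$$
g_k^2=\frac{e^{\nu_k}-1}\Theta,\qquad B=\sum_kg_k(c_k+c_k^*)+\sum_k\frac{g_k^2}{\nu_k},\qquad\omega=L+1,
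$$
and
$$
H=\tfrac12(X^2+Y^2)+(\omega+X)\,\Pi+\sum_k\nu_kc_k^*c_k+PB. \tag{7}
$$

Completing the squares shows that $\mathrm{tr}(\sigma_HP)=1/2$ and $\mathrm{tr}(\sigma_H\Pi)\le e^{1/2-\omega}\le\varepsilon$. Given $\Pi$, every quadrature of the slow oscillator is Gaussian with variance at most 2. The mean of $X$ is $-\Pi$ and the mean of $Y$ is 0. In the state $\sigma_0$, the modes $c_k$ are thermal and independent of the rest.

Let us check that $H$ is soft. In $\sigma_0$ we have $\Pi=0$ with probability at least $1-\varepsilon$. The flip $A$ then keeps $\Pi=0$ with probability $1/2$. In that case, the second moment of the energy change is the thermal average of $B^2$, which is at most
$$
\frac{e+1}{2\pi}+\Big(\frac{e-1}{2\pi}\Big)^2<1 .
$$
By Chebyshev's inequality, $\varpi([-2,2])\ge\frac38(1-\varepsilon)\ge\frac18$.

The slow oscillator records the time spent in the range of $\Pi$. We write $\langle\cdot\rangle_t$ for the expectation at time $t$ of the round, started from $\sigma_H$.

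**Lemma 10.** – *We have $\ \mathbb E\int_0^T\big\langle(1+|\omega+X|)^2\,\Pi\big\rangle_t\,dt\lesssim\varepsilon\tau$.*

**Proof**

Put $Z_t=X\cos(\nu t+\vartheta)-Y\sin(\nu t+\vartheta)$, which is conserved by the free motion of the slow oscillator. As $V(t)$ commutes with $X$ and $Y$, we have, for $f$ bounded with bounded derivatives,
$$
\frac d{dt}\langle f(Z_t)\rangle_t=\nu\sin(\nu t+\vartheta)\,\langle\Pi f'(Z_t)\rangle_t. \tag{8}
$$
First take $f=\cosh/(1+R^{-1}\cosh)$, for which $|f'|\le f$, and let $R\to\infty$. Since $\nu T\le1$, we obtain
$$
\langle\cosh Z\rangle_t\le C\quad\text{for every quadrature }Z\text{ and every }t\le T. \tag{9}
$$

Now take $\vartheta=\pi/2-\nu T$. Then $Z_T=-Y$, and $\sin(\nu t+\vartheta)\ge1/2$ on $[0,T]$. Choose $f$ odd and non-decreasing, with $f'=1$ on $[-L,L]$ and $|f|\le L+1$.

We have $\mathrm{tr}(\sigma_Hf(Y))=0$, so the hypothesis on the bias gives $\mathbb E\langle f(Z_T)\rangle_T\le(L+1)\varepsilon$. Also $|\langle f(Z_0)\rangle_0|\le(L+1)\varepsilon$, because $Z_0$ has a symmetric law when $\Pi=0$. Integrating (8),
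$$
\frac\nu2\ \mathbb E\int_0^T\langle\Pi\,1_{|Z_t|\le L}\rangle_t\,dt\le2(L+1)\varepsilon .
$$
By (9), the event $|Z_t|>L$ has probability at most $C\varepsilon$. Hence $\mathbb E\int_0^T\langle\Pi\rangle_tdt\lesssim\varepsilon\tau$.

Finally, the weight $(1+|\omega+X|)^2$ is $\lesssim1$ where $|X|\le2L$. By (9), its expectation over $|X|>2L$ is $\lesssim\varepsilon$. ∎

### VI.3 The flips add up incoherently

Lemma 10 will show that the amplitude of a flip is about $\sqrt\varepsilon$ per unit time. The modes $c_k$ prevent these amplitudes from adding coherently.

From now on the round starts from $\sigma_0$. A thermal state of oscillators is a Gaussian mixture of coherent states (the Glauber–Sudarshan representation). Displace each coherent state back to the vacuum. This does not affect $P$, $\Pi$ or $X$, and it replaces the Hamiltonian by
$$
H_\eta(t)=H+V(t)+\eta(t)P,\qquad\eta(t)=\sqrt{2/\Theta}\,\sum_k(\eta_k\cos\nu_kt+\eta_k'\sin\nu_kt).
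$$
By our choice of $g_k$, the $\eta_k,\eta_k'$ are independent standard Gaussian variables.

We replace the remaining initial states by their G.N.S. vectors. We obtain a random unit vector $\psi_t$, evolving under $H_\eta$. Put
$$
p_t=\langle\psi_t,P\psi_t\rangle,\qquad\ell_t=\|(1+|\omega+X|)\,\Pi\,\psi_t\| .
$$
Let $\mathbb E_\eta$ be the average over $\eta$. The flip probability is $\mathbb E\,\mathbb E_\eta\,p_T$. As $\sigma_0\le2\sigma_H$, Lemma 10 gives
$$
\mathbb E\,\mathbb E_\eta\int_0^T\ell_t^2\,dt\lesssim\varepsilon\tau. \tag{10}
$$

**Lemma 11.** – *For every value of the random data of the round and every $t\in[6N,T-1]$,*
$$
|\mathbb E_\eta(p_{t+1}-p_t)|\lesssim\varepsilon+\mathbb E_\eta\Big(\ell_t^2+\ell_{t+1}^2+\int_{t-6N}^{t+1}\ell_s^2\,ds+\varepsilon\int_0^T\ell_s^2\,ds\Big).
$$

**Proof**

*A substitute for $P$.* Let $P'=\sqrt2\,|+\rangle\langle1|$ act on the second qubit. It is idempotent, it commutes with $P$ and $V(t)$, and it agrees with $P$ on the kernel of $\Pi$. In particular it preserves this kernel, so $[\Pi,P']=-(I-\Pi)P'\Pi$. Therefore
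$$
\|(P-P')\psi_s\|\le3\ell_s,\qquad\|[H_\eta(s),P']\psi_s\|\le2\ell_s. \tag{11}
$$
Let $U$ be the propagator from $t$ to $t+1$ and put $D=U^*PU-P$. Then $\|D\|\le1$ and $p_{t+1}-p_t=\langle\psi_t,D\psi_t\rangle$. By (11) and Duhamel's formula,
$$
\|D\psi_t\|=\|[P,U]\psi_t\|\le\delta:=3\ell_t+3\ell_{t+1}+2\int_t^{t+1}\ell_s\,ds. \tag{12}
$$

*A random phase just before time $t$.* Let $\varphi_0(s)$ be the multiple of $\big(\frac{\sin(s/N)}{s/N}\big)^N$ with integral 1. Its Fourier transform is supported in $[-1,1]$. Moreover $0\le\varphi_0\le N^{-1/2}$ and $\varphi_0(s)\le(N/|s|)^N$. Put
$$
\varphi(s)=\sum_{l\in\mathbb Z}(-1)^l\varphi_0(s-t+3N-l\Theta/2),\qquad F(s)=\int_0^s\varphi .
$$
The function $\varphi$ is a real trigonometric polynomial with frequencies among the $\nu_k$. For small $\varepsilon$, the bounds on $\varphi_0$ give:

– $|\varphi|+|F|\le\varepsilon^2$ on $[0,t-6N]$, and $|\varphi|+|F|\le C$ on $[t-6N,t]$;

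– $|\varphi|\le\varepsilon^2$ on $[t,t+1]$, and $F(t)\ge1/2$;

– $1/(24N)\le\|\varphi\|^2\le4/\sqrt N$, for the norm of $L^2(0,\Theta)$.

Decompose $\eta=\theta\varphi+\eta^\perp$ orthogonally in $L^2(0,\Theta)$. The variable $\theta$ is centered Gaussian, is independent of $\eta^\perp$, and has variance $\|\varphi\|^{-2}$. In particular
$$
|\mathbb E_\theta\,e^{i\theta F(t)}|\le e^{-\sqrt N/32}\le\varepsilon. \tag{13}
$$

*Resampling the phase.* Let $\hat\theta$ be an independent copy of $\theta$, and put $x=\theta-\hat\theta$. A hat marks the quantities computed with $\hat\eta=\hat\theta\varphi+\eta^\perp$. Outside an event of probability at most $\varepsilon$ we have $|x|\lesssim1$.

Consider
$$
\chi_s=e^{-ixF(s)P'}\hat\psi_s=\big(I+(e^{-ixF(s)}-1)P'\big)\hat\psi_s .
$$
It satisfies $\chi_0=\psi_0$ and
$$
\Big(i\frac d{ds}-H_\eta(s)\Big)\chi_s=x\varphi(s)(P'-P)\chi_s+(e^{-ixF(s)}-1)\,[P',H_{\hat\eta}(s)]\,\hat\psi_s .
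$$
Since $P'$ preserves the kernel of $\Pi$, we have $\|\Pi\chi_s\|\le4\hat\ell_s$. The right-hand side thus has norm at most $C|x|\,(|\varphi(s)|+|F(s)|)\,\hat\ell_s$.

Put $\phi=e^{-ixF(t)P}\hat\psi_t$. By Duhamel's formula and (11), outside the exceptional event,
$$
r:=\|\psi_t-\phi\|\lesssim\hat\ell_t+\int_{t-6N}^t\hat\ell_s\,ds+\varepsilon^2\int_0^T\hat\ell_s\,ds .
$$
We also have $\|D-\hat D\|\le2|x|\varepsilon^2$. With (12), this gives
$$
|\langle\psi_t,D\psi_t\rangle-\langle\phi,\hat D\phi\rangle|\le2r\delta+r^2+2|x|\varepsilon^2. \tag{14}
$$
On the exceptional event we bound the left-hand side by 2.

*Averaging.* The quantity $\langle\phi,\hat D\phi\rangle$ depends on $\theta$ only through the phase in $\phi$. By (13), the two terms that are off-diagonal with respect to $P$ have a total average of modulus at most $2\varepsilon$. The two diagonal terms add up to
$$
\|P\hat U(I-P)\hat\psi_t\|^2-\|(I-P)\hat UP\hat\psi_t\|^2,
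$$
whose modulus is at most $\|[P,\hat U]\hat\psi_t\|^2\le\hat\delta^2$.

We now average (14), and use the Cauchy–Schwarz inequality and $T\le2/\varepsilon$. Since $\hat\eta$ and $\eta$ have the same law, the lemma follows. ∎

**Proof of Theorem 9**

The projector $P$ is conserved during the idle periods. Hence $p_t=0$ on $[0,6N+1]$ and $p_t=p_T$ on $[T-1,T]$, so that
$$
p_T=\int_{6N}^{T-1}(p_{t+1}-p_t)\,dt .
$$
Lemma 11 and (10) give $\mathbb E\,\mathbb E_\eta\,p_T\lesssim\varepsilon\tau$. ∎

## VII. An optimal bath

We finally show that the power of $\varepsilon$ in Theorem 9 is the right one. The probe is a single thermal particle, which passes the port once during the round. The bound on the Dyson series below is Kato's smoothness argument ([Kat]).

**Theorem 12.** – *There are absolute constants $C,c>0$ such that, for every $T\ge10\beta$, there exists a round of duration $T$ with universal bias at most $C\beta/T$ and with flip probability at least $c$ for every soft Hamiltonian.*

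**Proof**

Let $M=\lceil2T/\pi\rceil$. The probe has a Hamiltonian $h$ with simple eigenvalues $h_k=2\pi k/T$, $0\le k\le2M$, and it starts in its Gibbs state $\gamma$. Let $v$ be the unit vector with components $v_k=(M-|k-M|)^{1/2}/M$. In the Schrödinger picture the coupling is $V=\kappa A\otimes|v\rangle\langle v|$, where $\kappa\le1/4$ is an absolute constant chosen below.

Put $H_0=H+h$ and expand $e^{-H_0-V}$ in powers of $V$. The integrand of order $p\ge1$ is the tensor product of
$$
(-\kappa)^p\,e^{-s_0H}Ae^{-s_1H}\cdots Ae^{-s_pH},\qquad\textstyle\sum_is_i=1,
$$
with a rank one operator of norm at most 1. Hölder's inequality gives
$$
\|e^{-H_0-V}-e^{-H_0}\|_1\le(e^\kappa-1)\,\mathrm{tr}\,e^{-H}.
$$
The operator $e^{-H_0-V}$ is invariant under the joint evolution. Hence the universal bias is at most $2(e^\kappa-1)/\mathrm{tr}\,e^{-h}\le C/T$.

We turn to the flip probability. Put $v(t)=e^{ith}v$. Let $\Gamma$ map a vector $\psi$ of the system and the probe to the system-valued function $t\mapsto(I\otimes\langle v(t)|)\psi$ in $L^2(0,T)$. By Parseval's identity, $\|\Gamma\|^2=T/M\le2$.

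Let $\mathbf A$ be the multiplication by $e^{itH}Ae^{-itH}$, and let $\mathbf K$ be the integral operator with kernel $1_{s<t}\langle v(t),v(s)\rangle$. The function $|\langle v(t),v\rangle|$ is a Fejér kernel with integral $T/M$ over $[0,T]$, so $\|\mathbf K\|\le2$. In the interaction picture, the term of order $p$ of the propagator is
$$
(-i\kappa)^p\,\Gamma^*\mathbf A(\mathbf K\mathbf A)^{p-1}\Gamma .
$$
The terms of order $p\ge2$ thus have total norm at most $8\kappa^2$.

Apply the term of order one to the vacuum $(\sigma_0\otimes\gamma)^{1/2}$. The resulting vector lies in the range of $P$. With $\gamma_k$ the eigenvalues of $\gamma$, its squared norm is
$$
\kappa^2\int\sum_{k,l}\gamma_k\,v_k^2\,v_l^2\,\Big|\int_0^Te^{i(E+h_l-h_k)t}dt\Big|^2\,d\varpi(E).
$$
For $|E|\le2$ and $h_k\in[3,4]$, there is an $l$ with $|E+h_l-h_k|\le\pi/T$. For this $l$, the time integral has modulus at least $2T/\pi$, and $v_k^2,v_l^2\ge c/T$. The levels $h_k\in[3,4]$ have total weight at least $c$ in $\gamma$.

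If $H$ is soft, the squared norm is therefore at least $c_1^2\kappa^2$, with $c_1\in(0,1]$ absolute. The term of order zero is annihilated by $P$. Taking $\kappa=c_1/16$, the flip probability is at least $(c_1\kappa-8\kappa^2)^2=c_1^2\kappa^2/4$. ∎

Theorems 9 and 12 together determine the shortest length of a round that has universal bias $\varepsilon$ and flips the port of every soft system with probability at least $c$. It is $\beta/\varepsilon$, up to a power of $\log(1/\varepsilon)$.

**Remark:** Our lower bounds do not cover probes tailored to a known $H$, such as the thermal copies of [A-J], or algorithms with a controlled or reversed evolution. Nor do they cover strong simultaneous driving of all the qubits when accuracy is required only for Hamiltonians acting on those qubits. We have determined the dependence on $\varepsilon$ only; the optimal dependence on $n$ is not addressed.
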